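\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fG}{\mathfrak G}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
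\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\St}{\mathrm{St}}

\title{Nontrivial Mixed Elliptic Motives with Arbitrary Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over $\bar\Q$ without complex multiplication. Patashnick defined a Lie co-algebra whose co-representations are mixed elliptic motives, and constructed elements in its components of type $\Sym^nh^1(E)(-1)$. We treat the components of type $\Sym^nh^1(E)(-m)$ for all integers $m$, assuming no conjecture. Such a component is zero if the weight $n+2m$ is at most $0$, and is infinite dimensional if the weight is $2$ or at least $4$. For curves defined over $\Q$ it is also infinite dimensional in weight $3$, so that only weight $1$ is left. The new elements come from a reciprocity law on a modular curve.
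\end{abstract}

\section{Introduction}

Bloch and Kriz \cite{BK} define mixed Tate motives as comodules over a Hopf algebra made from algebraic cycles. Patashnick \cite{P} did the same for the motives generated by an elliptic curve. Related constructions are due to Kimura and Terasoma \cite{KT}, Cao \cite{C} and Iwanari \cite{I}. A definition of this kind does not tell us how large the category is. To exhibit a motive that is not built from shorter ones, one needs a new cycle class or a new relation among products of cycle classes. The purpose of this paper is to supply these for almost every possible highest weight piece.

Throughout, $k=\bar\Q\subset\C$, and $E$ is an elliptic curve over $k$ without complex multiplication. Let $\sA_E$, $\sH_E$ and $\sM$ be the motivic DGA, Hopf algebra and Lie co-algebra of $E$, and let $\fM(E)$ be the category of mixed elliptic motives. The definitions are recalled in section \ref{sec:dga}. The simple objects of $\fM(E)$ are
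$$U=\Sym^nh^1(E)(-m),\qquad n\geq0,\quad m\in\Z,$$
and $U$ has weight $w=n+2m$. Put $\sM_U=\Hom_{GL_2}(U,\sM)$. This space contains $\Ext^1_{\fM(E)}(U,\Q)$. It measures the motives with highest weight piece $U$ and lowest weight piece $\Q$, modulo tensor products of shorter ones.

Two of the expected properties listed in \cite{P} concern these spaces.
\begin{description}
\item[Vanishing in negative degrees:] $\Ext^1_{\fM(E)}(U,\Q)$ should be zero in negative weight. In \cite[Theorem 1.0.2]{P} this is made conditional on a strong form of the Beilinson--Soul\'e conjecture.
\item[Special elements:] $\sM_U$ should contain special elements for every $m\geq1$. They are constructed for $m=1$ in \cite[Theorems 1.0.3 and 4.3.5]{P}, with the conclusion that $\sM_U\neq0$ in that case.
\end{description}
We remove the hypothesis from the first statement and allow any twist, positive or negative, in the nonvanishing statement.

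\begin{thm}\label{main}
Let $U=\Sym^nh^1(E)(-m)$ with $n\geq0$ and $m\in\Z$, and let $w=n+2m$.
\begin{enumerate}
\item[(a)] If $w\leq0$, then $\sM_U=0$. In particular $\Ext^1_{\fM(E)}(U,\Q)=0$.
\item[(b)] If $w=2$, or $w\geq4$, or $m=1$, then $\sM_U$ is infinite dimensional.
\item[(c)] If $w=3$ and there is a nonconstant map from some $X_0(N)$ to $E$, then $\sM_U$ is infinite dimensional.
\end{enumerate}
\end{thm}

The modularity theorem \cite{BCDT} now gives the following.

\begin{cor}
Suppose that $j(E)\in\Q$ and $w\neq1$. Then $\sM_U\neq0$ if and only if $w>0$.
\end{cor}

The motives that we construct are short.

\begin{thm}\label{shape}
If $w=2$, or $m=1$, or $n=0<m$, then $\Ext^1_{\fM(E)}(U,\Q)$ is itself infinite dimensional. In the other cases of (b) and (c), infinitely many independent elements of $\sM_U$ come from motives with exactly three weight graded pieces: $\Q$, a pure motive of weight two, and $U$.
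\end{thm}

Any finite set of these elements is defined over a number field. So in the setting of \cite{P}, where the base is a number field, (b) and (c) imply that $\dim\sM_U$ is unbounded over its finite extensions. The construction in \cite{P} also needs a large enough field, since it uses at least $2n$ rational points.

The optimal statement would be that $\sM_U\neq0$ for every $w>0$ and every $E$. We do not prove this. For $n\geq3$ we say nothing about weight one, and nothing about weight three when the hypothesis of (c) fails.

For $m=1$, the extensions in Theorem \ref{shape} are values of Beilinson's Eisenstein classes \cite{Be}, and for $n=0$ they come from Borel's theorem. For $m\geq1$ there are other sources of elements, namely the elliptic polylogarithm \cite{BeL} and Goncharov's correlators \cite{G}. Known examples with $m\leq0$ include the classes of Mildenhall \cite{Mi} and Flach \cite{Fl} for $\Sym^2h^1(E)$, and the cycles of Buhler, Schoen and Top \cite{BST} for $\Sym^3h^1(E)(1)$.

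Classes of weight two are tied to higher Green's functions, as in the work of Mellit \cite{Me}. Brown and Fonseca \cite{BF} obtain such classes for all symmetric powers from a conjecture on Hecke correspondences, which they prove in the first case. Du \cite{Du} studies the corresponding rational equivalences among Heegner cycles. For us weight two is an input, and Proposition \ref{green} proves directly the form of it that we need. The main point of this paper is the range $w\geq3$ with $m$ arbitrarily negative, where we know of no earlier construction.

We multiply two classes of weight two and one Eisenstein class on a modular curve. The residues of the product at the cusps vanish, and its other residues lie at curves isogenous to $E$. Since the residues add up to zero, we get a relation among cup products in the cohomology of $\sA_E$, and hence an element of $\sM$. This is close in spirit to a three-point correlator in \cite{G}. We show that the element is nonzero by letting the Galois group act separately on the two factors of its cobracket. Finite group actions on isogenous varieties were used in a similar way by Nori \cite{N} to prove infinite generation.

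Section 2 recalls the definitions, proves Theorem \ref{main}(a), and gives two tests for nonvanishing in $\sM$. Section 3 constructs the classes of weight two and studies them at the cusps. Section 4 constructs the motives and completes the proofs.

\section{The Motivic DGA and its Hopf Algebra}\label{sec:dga}

\subsection{Notation}\label{notation}

All cycles have rational coefficients. For $S$ smooth over $k$, let $DM(S)$ be the triangulated category of rational motives over $S$ \cite{CD}, and put $H^i(S,\VV)=\Hom(\Q,\VV[i])$. The motive of an elliptic curve $\EE/S$ is $\Q\oplus\HH[1]\oplus\Q(1)[2]$, where $\wedge^2\HH=\Q(1)$, $\wedge^3\HH=0$ and $\HH^\vee=\HH(-1)$ (see \cite{DM}, \cite{K}). An isogeny induces an isomorphism on $\HH$. We abbreviate $\Sym^a$ to $S^a$.

The group $H^i(S,(\HH^\vee)^{\otimes d}(p))$ is the part of $CH^p(\EE^d,2p-d-i)$ that is odd under the inversion of each coordinate. The summand $S^d\HH^\vee$ corresponds to the classes that are also alternating under $\Sigma_d$.

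For the fixed curve $E$ we write $H$ in place of $\HH$, so that $h^1(E)=H^\vee$. Put $G=GL_2$, with standard representation $h$. There is a tensor functor from representations of $G$ to $DM(k)$ sending $h$ to $h^1(E)$. We identify $h$ with $H^1(E(\C),\Q)$ and use one letter for a representation, its motive and its Hodge structure. Thus $H$ has weight $-1$, and $U^\vee=S^nH(m)$.

If $S$ is a curve, $y\in S$ and $\VV$ is a dualizable motive on $S$, localization gives a map
$$\Res_y:H^i(S-\{y\},\VV(1))\longrightarrow H^{i-1}(k,\VV_y).$$
We have $\Res_y(\xi\cup\zeta)=\Res_y(\xi)\cup\zeta(y)$ when $\zeta$ extends over $y$. For a class with constant coefficients on an open part of a complete curve, the sum of the residues is zero.

For $V$ pure of weight at most $-2$, we write
$$\reg:H^1(k,V)\longrightarrow R(V):=V_\C/(V_\R+F^0V_\C)$$
for Beilinson's real regulator. In a family, the Hodge realization (\cite{Sa}, \cite{T}) turns a class $\xi\in H^1(S,\VV)$ into an extension of $\Q$ by $\VV$ in admissible variations of mixed Hodge structure. Its fibres give the regulators of the classes $\xi(y)$.

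Suppose that $S$ is a curve and that $\VV$, but not necessarily $\xi$, extends over a point $y_0$ with local parameter $t$. The Hodge filtration extends to the canonical extension, and the logarithm of the monodromy is the Betti class $\varrho$ of $\Res_{y_0}\xi$. Hence, up to a nonzero normalizing constant,
\begin{equation}\label{logpole}
\reg\xi(y)=\log|t(y)|\cdot\varrho+O(1)\qquad(y\to y_0).
\end{equation}

\subsection{The DGA $\sA_E$ and the Hopf Algebra $\sH_E$}

Let $\sZ^p(E^d,q)$ be the group of admissible codimension $p$ cycles on $E^d\times(\PP^1-\{1\})^q$ that are alternating in the cube coordinates and odd in each elliptic coordinate. Let $\Sigma_d$ act by permuting the elliptic coordinates, twisted by the sign character. The cycle boundary and the external product, with the Koszul signs, make
$$\tilde\sA=\bigoplus_{p,d,q}\sZ^p(E^d,q)\otimes_{\Sigma_d}h^{\otimes d}(d-p)$$
a commutative DGA with an action of $G$. The displayed summand has degree $2p-d-q$ and weight $2p-d$. Thus
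\begin{equation}\label{excess}
\text{weight}-\text{degree}=q\geq0.
\end{equation}

There is an augmentation $\varepsilon$. It is zero for $q>0$, and for $q=0$ it pairs the cohomology class of a cycle with $h^{\otimes d}(d-p)$. It is $G$-equivariant, because all Hodge classes on $E^d$ are $G$-invariant.

Let $\delta$ be the difference of the diagonal and the antidiagonal of $E^2$, tensored with the invariant vector of $h^{\otimes2}(1)$ for which $\varepsilon(\delta)=1$. The direct limit in \cite[\S2.3]{P} is taken along multiplication by $\delta$. In other words,
$$\sA_E=\tilde\sA/(\delta-1).$$
The gradings by degree, by weight and by $q$ descend to $\sA_E$.

For every representation $V$ there is a natural isomorphism, compatible with products,
\begin{equation}\label{cohom}
(H^i(\sA_E)\otimes V)^G=H^i(k,V);
\end{equation}
compare \cite[Lemma 3.2.1]{P} and \cite{C}. Indeed, by Schur--Weyl duality the $(p,d)$ part of $H^i(\tilde\sA)$ is $\bigoplus H^i(k,W^\vee)\otimes W$, summed over the distinct irreducible $W$ occurring in $h^{\otimes d}(d-p)$. Multiplication by $\delta$ includes this sum in the one for $(p+1,d+2)$.

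The invariant elements of degree zero are closed, by (\ref{excess}), and $H^0(\sA_E)^G=\Q$. So $\varepsilon$ is the only equivariant augmentation. In particular it does not depend on the embedding $k\subset\C$, and it commutes with $\Gal(k/k_0)$ for any field of definition $k_0$ of $E$.

Let $B(\sA_E)$ be the reduced bar construction. Its cohomology is a graded commutative Hopf algebra, in which the elements of nonzero degree generate a Hopf ideal. We let $\sH_E$ be the quotient, $I$ its augmentation ideal, and $\sM=I/I^2$. The category $\fM(E)$ consists of the finite dimensional $G$-equivariant comodules over $\sH_E$.

\begin{remark}
In \cite{P} the Hopf algebra is $H^0(B(\sA_E))$ itself. This equals our quotient if $\sA_E$ is cohomologically connected. We pass to the quotient because the coproduct on $H^0$ need not be multiplicative when there is cohomology in degrees of both signs. Theorem \ref{main} holds for the indecomposables of $H^0$ too, since they surject onto $\sM$ and (a) is proved on the level of chains.
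\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Consider a bar element $[a_1|\cdots|a_r]$ in which $a_j$ has $q_j$ cube coordinates. By (\ref{excess}) it satisfies
\begin{equation}\label{barexcess}
\text{weight}-\text{degree}=r+q_1+\cdots+q_r.
\end{equation}
If its degree is zero and $r\geq1$, its weight is therefore positive.
\end{proof}

So $\sH_E$ is connected for the weight grading. It is commutative, hence its primitive elements inject into $\sM$. The $G$-maps from $U$ to the primitive elements form the group $\Ext^1_{\fM(E)}(U,\Q)$.

\subsection{Bar Elements of Length One and Two}

By (\ref{cohom}), a class $\alpha\in H^1(k,V)$ gives a primitive element $[\alpha]\in(\sH_E\otimes V)^G$. Let
$$\bar H^1(V)\subset\Ext^1_{\fM(E)}(V^\vee,\Q)\subset\sM_{V^\vee}$$
be the space of these elements. Since we assume no vanishing conjecture, we need a test for $[\alpha]\neq0$.

\begin{prop}\label{detect}
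Let $\alpha\in H^1(k,V)$ satisfy $[\alpha]=0$. If $V$ is pure of weight at most $-2$, then $\reg\alpha=0$. If $V=H$, then $\alpha=0$.
\end{prop}

\begin{proof}
Let $\Omega=\C[\epsilon,d\epsilon]$ be the algebra of polynomial forms in one variable, and put
$$\lambda(t)=-\frac12\Big(d\big(\epsilon\log|t|^2\big)+\frac{dt}{t}-\frac{d\bar t}{\bar t}\Big).$$
To a cycle $Z\in\sZ^p(E^d,q)$ attach the current
$$\mathcal P(Z)=\mathrm{pr}_*\big(\delta_Z\wedge\lambda(t_1)\wedge\cdots\wedge\lambda(t_q)\big)$$
on $E^d$, with coefficients in $\Omega$. Here $\delta_Z$ is the current of integration, and we suppress powers of $2\pi i$. By Burgos Gil and Goswami \cite[\S5]{BG}, $\mathcal P$ is a map of complexes that induces Beilinson's regulator. Its target is the Thom--Whitney model of the Deligne complex, whose elements are real at $\epsilon=0$ and lie in $F^p$ at $\epsilon=1$. From the formula, $\mathcal P$ is unchanged by the alternating projection and is compatible with external products.

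Average $\mathcal P(Z)$ over the translations of $E^d$. This commutes with differentials and external products, and gives an element of $\Omega\otimes H^1(E,\C)^{\otimes d}$. Pairing it with $h^{\otimes d}(d-p)$, we obtain a map of DGAs
$$\rho:\sA_E\longrightarrow\Omega.$$

We claim that $\rho$ restricts to $\varepsilon$ at both points $\epsilon=\pm1$. This is clear for $q=0$. For $q>0$ and $\epsilon=1$, the form being integrated is, up to sign,
$$\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_q}{t_q}=\partial\Big(\log|t_1|^2\,\frac{dt_2}{t_2}\wedge\cdots\wedge\frac{dt_q}{t_q}\Big).$$
On a resolution of the closure of $Z$ this is an identity of currents, since $\partial$ produces no residue from a holomorphic logarithmic pole. The average of a $\partial$-exact current is zero. The case $\epsilon=-1$ is the complex conjugate, and the claim follows.

Integration by parts now shows that Chen's iterated integral
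$$[a_1|\cdots|a_r]\longmapsto\int_{-1<\epsilon_1<\cdots<\epsilon_r<1}\rho(a_1)(\epsilon_1)\cdots\rho(a_r)(\epsilon_r)$$
kills boundaries in $B(\sA_E)$. It is multiplicative and vanishes in nonzero degree, so it factors through $\sH_E$.

The regulator of $\alpha$ is represented, up to sign, by $v=\int_0^1\rho(\alpha)\in V_\C$. Complex conjugation changes $\lambda$ into $-\lambda$ with $\epsilon$ replaced by $-\epsilon$. Hence $\int_{-1}^1\rho(\alpha)=v-\bar v$, the bar being taken with respect to $V_\R$. If $[\alpha]=0$, then $v\in V_\R$ and $\reg\alpha=0$.

Now let $V=H$. By (\ref{barexcess}), $H^0(B(\sA_E))$ and $\sH_E$ agree in weight one. Also, the bar elements of weight one and degree $-1$ have either $r=q_1=1$, or $r=2$ and $q_1=q_2=0$. So $\alpha$ is a sum of classes $f(\alpha_1\cup\alpha_2)$, where $\alpha_j\in H^*(k,V_j)$ is the class of an ordinary cycle in the augmentation ideal, $V_j$ is irreducible, and $f:V_1\otimes V_2\to H$ is a $G$-map.

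If $V_j$ is trivial then $\alpha_j=0$, and otherwise $\alpha_j$ is homologically trivial. A product of two homologically trivial cycles has zero Abel--Jacobi invariant. The Abel--Jacobi map is injective on $H^1(k,H)=E(k)\otimes\Q$, so $\alpha=0$.
\end{proof}

Let $V_0$, $V_1$ and $V$ be irreducible representations with $V_0\not\cong V_1$ and $\dim\Hom_G(V_0\otimes V_1,V)=1$. Fix a generator $f_0$ of this line. Taking one isotypic component of the cobracket gives a linear map
$$T:\sM_{V^\vee}\longrightarrow\sM_{V_0^\vee}\otimes\sM_{V_1^\vee}.$$

\begin{lem}\label{relation}
Suppose that $\sum_jf_j(\alpha_j\cup\beta_j)=0$ in $H^2(k,V)$. Here $\alpha_j\in H^1(k,W_j)$ with $W_j$ irreducible, $\beta_j\in H^1(k,V_1)$, and $f_j:W_j\otimes V_1\to V$ is a $G$-map, normalized to be $f_0$ when $W_j\cong V_0$. Then there is an element $\sE\in(\sH_E\otimes V)^G$ with reduced coproduct $\sum_jf_j([\alpha_j]\otimes[\beta_j])$, and
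$$T(\sE)=\sum_{j\,:\,W_j\cong V_0}[\alpha_j]\otimes[\beta_j].$$
\end{lem}

\begin{proof}
Represent $\alpha_j$ and $\beta_j$ by invariant cocycles $a_j$ and $b_j$. By (\ref{cohom}), $\sum f_j(a_jb_j)$ is the boundary of some $\gamma\in(\sA_E^1\otimes V)^G$. For the right sign, $\sE=\sum f_j[a_j|b_j]\pm[\gamma]$ is a cocycle with the stated coproduct. Its cobracket is this coproduct minus its transpose. The transpose contributes nothing to $T$, because $V_1\not\cong V_0$.
\end{proof}

\section{A Cycle Group Computation}

For an elliptic curve $\EE/S$ and $a\geq1$, put
$$\WW_a=(S^aH)^\vee\otimes S^a\HH(1).$$
It has weight $-2$. When $S$ is a curve, the residue at $y$ of a class in $H^1(S-\{y\},\WW_a)$ is a morphism $S^aH\to S^a\HH_y$.

\subsection{Classes with Poles at Isogenous Curves}

\begin{prop}\label{green}
Let $\EE$ be a non-isotrivial elliptic curve over a smooth connected curve $S$. Let $Q$ be a section of $\EE$ of order $3$, and let $P\in E$ be a point of order $3$. Let $a\geq1$, and let $\ell>3$ be a prime with $3\ell>a+1$. Denote by $D\subset S$ the finite set of $y$ for which there is an isogeny $\phi:E\to\EE_y$ with $\deg\phi\leq\ell$ and $\phi(P)=Q$.

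Then there is a class $\xi\in H^1(S-D,\WW_a)$ such that
$$\Res_y\xi=\mu_y\,S^a\phi_*,\qquad\mu_y\in\Q^\times,$$
whenever such a $\phi$ has degree exactly $\ell$. If the data are defined over $k_0$, the function $y\mapsto\mu_y$ is invariant under $\Gal(k/k_0)$.
\end{prop}

The proof counts maps from $E$ to a plane cubic by a top Chern class, allowing base points. This is the method of quasimaps in Gromov--Witten theory (see \cite{CKM}).

\begin{proof}
The line bundle $L=\sO([0]+[Q]+[-Q])$ embeds $\EE$ as a family of cubics in the bundle $\PP(\mathcal V)$ of lines in a vector bundle $\mathcal V$ of rank three on $S$. The divisor defining $L$ is invariant under inversion and under translation by $Q$. So this translation is induced by an automorphism of $\mathcal V$ of order three.

Let $\psi:E\to E'=E/\langle P\rangle$ be the quotient map. The diagonal action of $\Z/3\Z$ on $E\times\mathcal V$ defines a bundle $\mathcal V'$ on $E'\times S$ whose pullback to $E\times S$ is $\mathcal V$. On each fibre $E'\times\{y\}$ it is a sum of three torsion line bundles. The equation of $\EE$ descends to a cubic form $F$ on $\mathcal V'$, with values in a line bundle $\mathcal N$ of degree zero on these fibres.

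Choose a universal line bundle on $\mathrm{Pic}^\ell(E')\times E'$. Let $\mathcal Q$ be the variety of triples $(y,M,s)$, where $y\in S$, $M\in\mathrm{Pic}^\ell(E')$, and $s$ is a nonzero section of $M\otimes\mathcal V'_y$ up to scalars. The space of sections has dimension $3\ell$. So $\mathcal Q$ is a projective bundle over $S\times\mathrm{Pic}^\ell(E')$, and it is smooth and projective over $S$ of relative dimension $3\ell$.

Let $\sX=E^a\times\EE^a$, with coordinates $x_1,\dots,x_a,z_1,\dots,z_a$, and put $x_0=0$ and $z_0=0$. We view $z_i$ as a line in $\mathcal V$. On $\mathcal Q\times_S\sX$ consider the vector bundles with fibres
\begin{align*}
\mathcal G&=\bigoplus_{i=0}^a\sO(1)\otimes M_{\psi(x_i)}\otimes(\mathcal V_y/z_i),\\
\mathcal F&=\sO(3)\otimes H^0\Big(E',M^3\otimes\mathcal N_y\Big(-\sum_{i=0}^a[\psi(x_i)]\Big)\Big).
\end{align*}
Their ranks are $2a+2$ and $3\ell-a-1>0$. Put
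$$\tau=\mathrm{pr}_{\sX*}\big(c_{\rm top}(\mathcal F)\,c_{\rm top}(\mathcal G)\big)\in CH^{a+1}(\sX).$$
The coordinate $z_1$ enters these Chern classes only through $c_1(L)$, and $L$ is symmetric. Therefore $\tau$ is invariant under $z_1\mapsto-z_1$.

Next we compute $\tau$ on the open set $\sX^\circ$ where $\psi(x_0),\dots,\psi(x_a)$ are distinct. The values $(\psi^*s)(x_i)$ define a section of $\mathcal G$. Let $Z_1\subset\mathcal Q\times_S\sX^\circ$ be its zero scheme. On $Z_1$ the section $F(s)$ vanishes at each $\psi(x_i)$, since $z_i$ lies on the cubic. These points are distinct, so $F(s)$ is a section of $\mathcal F|_{Z_1}$. Let $Z_2\subset Z_1$ be its zero scheme. Applying the two localized top Chern classes in turn \cite[\S14.1]{Fu}, we see that $\tau|_{\sX^\circ}$ is the image of a cycle on $Z_2$.

At a point of $Z_2$, the section $\psi^*s$ defines a morphism $f:E\to\EE_y$ once its base points are removed. It satisfies $f(x+P)=f(x)+Q$, so it is not constant. Also $3\deg f\leq\deg\psi^*M=3\ell$, with equality only if there are no base points. Thus $f$ is a translate of an isogeny of degree at most $\ell$ that sends $P$ to $Q$. In particular $Z_2$ lies over $D$.

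Suppose that $y$ admits $\phi$ of degree $\ell$. Since $E$ has no complex multiplication and $\ell$ is prime, $\Hom(E,\EE_y)=\Z\phi$. Over $y$, then, $f$ is a translate of $\phi$ and $s$ has no base points. The condition at $x_0$ gives $f=\phi$, and the other conditions give $z_i=\phi(x_i)$. Conversely, $\phi$ determines a line subbundle $M^{-1}\subset\mathcal V'_y$ of degree $-\ell$, hence exactly one pair $(M,s)$.

So the part of $Z_2$ over $y$ maps bijectively onto the part of the graph of $\phi^{\times a}$ lying in $\sX^\circ$. Its codimension is $3\ell+a+1$, which is the rank of $\mathcal F\oplus\mathcal G$. The equations therefore form a regular sequence there, and the localized class is the fundamental cycle.

We conclude that $\tau|_{\sX^\circ}$ is the restriction of a cycle $Z$ on $\sX$ supported over $D$. Over each $y$ as above, $Z$ is a positive multiple of the graph. The multiplicity is a length of $Z_2$, so it is invariant under Galois conjugation.

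Push forward to $\sX'=(E')^a\times\EE^a$. Let $\Pi$ be the projector onto the classes that are odd in all $2a$ coordinates and alternating in each of the two sets of $a$ coordinates. It kills $\psi_*\tau$, which is even in $z_1$. The difference $\psi_*\tau-\psi_*Z$ is supported on the divisors $x'_i=0$ and $x'_i=x'_j$. Each of these is fixed pointwise by an inversion or a transposition, so $\Pi$ kills this difference too. Hence
$$\Pi\psi_*Z=0\quad\text{in }CH^{a+1}(\sX').$$
By the localization sequence, $\Pi\psi_*Z$ is the boundary of a class in
$$\Pi\,CH^{a+1}(\sX'|_{S-D},1)=H^1(S-D,\WW_a),$$
where we use $\psi$ to identify the motives of $E$ and $E'$. This class is $\xi$.
\end{proof}

We will not need to know the residues at the other points of $D$.

\subsection{Residues at the Cusps}

Let $N$ be a multiple of $6$. Let $Y$ be the curve classifying triples $(A,C,Q)$, where $A$ is an elliptic curve, $C\subset A$ is cyclic of order $N$, and $Q\in C$ has order $3$. Its group $\Gamma_0(N)\cap\Gamma_1(3)$ lies in $\Gamma_1(6)$. So $Y$ is a fine moduli space, and its universal curve $\EE$ has multiplicative reduction at every cusp. Let $X$ be the smooth compactification of $Y$.

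\begin{lem}\label{cusp}
Let $a,b\geq1$ and $0\leq c<a+b$, with $a+b+c$ even, and let
$$\theta:S^a\HH\otimes S^b\HH\otimes S^c\HH\longrightarrow\Q\big((a+b+c)/2\big)$$
be a morphism. Let $Y^\circ\subset Y$ be open and nonempty. Take classes $\xi\in H^1(Y^\circ,\WW_a)$, $\eta\in H^1(Y^\circ,\WW_b)$ and $\zeta\in H^1(Y^\circ,S^c\HH(1))$. Then the class $\theta(\xi\cup\eta\cup\zeta)$, which has constant coefficients, has residue zero at every cusp.
\end{lem}

\begin{proof}
Let $j:Y^\circ\to X$ be the inclusion, let $i$ be the inclusion of a cusp, and put $\chi=i^*j_*$. This functor is lax monoidal and commutes with tensoring by constant dualizable motives. A class on $Y^\circ$ with coefficients in $\VV$ has an image in $H^*(k,\chi\VV)$. Taking images respects products, and the residue of a class with constant coefficients depends only on its image.

For each $d\geq0$ there is a distinguished triangle
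\begin{equation}\label{triangle}
\Q(d)\longrightarrow\chi(S^d\HH)\longrightarrow\Q(-1)[-1].
\end{equation}
This goes back to Scholl \cite{Sch} (see also \cite{W}), and can be seen as follows. In full level $N$, the fibre power $\EE^d$ has a smooth toroidal compactification whose fibres over the cusps are normal crossings divisors stratified by tori. By proper base change and purity, the analogue of $\chi(S^d\HH)$ in that level is a mixed Tate motive over a number field. So is its direct summand $\chi(S^d\HH)$. Such motives have a $t$-structure \cite{Le} for which the $\ell$-adic realization is exact and conservative. The realization is the cohomology of inertia with values in the $d$-th symmetric power of the Tate module of a Tate curve. This is $\Q_\ell(d)$ in degree zero and $\Q_\ell(-1)$ in degree one, which gives (\ref{triangle}).

Now $H^0(k,(S^aH)^\vee)$ is a summand of $H^a(E^a,\Q(0))=0$. Hence the image of $\xi$ comes from the term $\Q(a)$ of (\ref{triangle}). Likewise the image of $\eta$ comes from $\Q(b)$.

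By duality, $\theta$ factors through a map $S^a\HH\otimes S^b\HH\to S^c\HH(e)$, where $e=(a+b-c)/2>0$. Consider the induced map
$$\Q(a+b)\longrightarrow\chi(S^c\HH)(e).$$
Its target is an extension of $\Q(e-1)[-1]$ by $\Q(a+b-e)$. Both twists are smaller than $a+b$, and motivic cohomology vanishes in negative twists. So the map is zero, and $\theta(\xi\cup\eta\cup\zeta)$ has image zero.
\end{proof}

\section{Nontrivial Elements of the Lie Co-algebra $\sM$}

\subsection{Some Classes on the Modular Curve}

Fix a point $P\in E$ of order $3$. We also fix two classes $\zeta$ and $\eta$. The class $\zeta$ is of one of the following kinds.
\begin{description}
\item[Eisenstein case:] Here $c\geq0$, and $\zeta\in H^1(Y,S^c\HH(1))$ has nonzero Betti class. We put $V_1=S^cH(1)$. For $c=0$, take a nonconstant modular unit. For $c\geq1$, such a class exists by Beilinson's theorem \cite{Be} that the residue map from this group to the $\Q$-valued functions on the cusps is surjective. The theorem is stated in full level, and it descends to $Y$ by taking invariants.
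\item[Modular case:] Here $c=1$, and $\zeta\in H^1(X,H)$ is the class of a nonconstant map $\pi:X\to X_0(N)\to E$ that sends a cusp to $0$. We put $V_1=H$. By the Manin--Drinfeld theorem, $\zeta$ vanishes at every cusp.
\end{description}

To define $\eta$, fix $b\geq1$ and a prime $\ell_0\nmid N$ with $3\ell_0>b+1$. For $(A,C,Q)\in Y$, let $Q'\in A/C$ be the image of any point of $A[3]$ whose Weil pairing with $Q$ is $e^{2\pi i/3}$. This defines a section of $\EE/C$ of order $3$. Apply Proposition \ref{green} to $(\EE/C,Q')$, with $b$ and $\ell_0$, and transport the result along the isogeny $\EE\to\EE/C$. We get a finite set $D_0\subset Y$ and a class
$$\eta\in H^1(Y-D_0,\WW_b).$$
Each fibre of $\EE$ over $D_0$ receives an isogeny from $E$ of degree at most $N\ell_0$.

\begin{lem}\label{isolated}
There is a point $y_0=(A,C,Q)\in D_0$ at which the residue of $\eta$ is a nonzero multiple of the $b$-th symmetric power of an isogeny, and such that $(A,C',Q)\notin D_0$ for all $C'\neq C$.
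\end{lem}

\begin{proof}
Take an isogeny $\phi:E\to A'$ of degree $\ell_0$, and a cyclic isogeny $A'\to A$ of degree $N$ that kills $\phi(P)$. Let $C$ be the kernel of its dual, so that $A/C=A'$, and let $Q\in C$ have order $3$. Then $Q'=\pm\phi(P)$. Proposition \ref{green}, applied to $\pm\phi$, gives the statement about the residue.

The composite $A\to A/C\to E$ with the dual of $\phi$ is cyclic of degree $N\ell_0$, so it generates $\Hom(A,E)\cong\Z$. If $(A,C',Q)\in D_0$, there is an isogeny $A\to A/C'\to E$ of degree at most $N\ell_0$. It equals the generator up to sign. A cyclic group has only one subgroup of order $N$, so $C'=C$.
\end{proof}

Put $V_0=S^{2b}H(1-b)$. This is the largest irreducible summand of $(S^bH)^\vee\otimes S^bH(1)$. With $H^\vee$ identified with $H(-1)$, the projection onto $V_0$ is multiplication of polynomials, and the inclusion is $u^{2b}\mapsto u^b\otimes u^b$. The space $R(V_0)$ is the real line of classes of type $(0,0)$ in $V_0(-1)$.

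\subsection{Values at Isogenous Curves}

Let $C_0,\dots,C_t$ be the cyclic subgroups of $E$ of order $N$ that contain $P$. In the rest of the paper, $\ell$ is a large prime with $\ell\equiv1\pmod N$. For a subgroup $K\subset E$ of order $\ell$, let $\phi_K:E\to E/K$ be the quotient map, and put
$$y_{K,i}=\big(E/K,\ \phi_K(C_i),\ \phi_K(P)\big)\in Y.$$
These points are distinct, and they lie outside $D_0$ once $\ell>N\ell_0$. Identify the fibre of $\HH$ at $y_{K,i}$ with $H$ by means of $\phi_K$. Let
$$\alpha_{K,i}\in H^1(k,V_0),\qquad\beta_{K,i}\in H^1(k,V_1)$$
be the $V_0$-component of $\eta(y_{K,i})$ and the value $\zeta(y_{K,i})$.

Choose a number field $k_0$ over which $E$, its $N$-torsion points, $\eta$ and $\zeta$ (and $\pi$ in the modular case) are defined. Let $\fG_\ell\subset\Gal(k/k_0)$ be the subgroup fixing all torsion points of $E$ of order prime to $\ell$. By Serre's theorem \cite{Se}, the image of $\Gal(k/k_0)$ in $GL_2(\hat\Z)$ is open. So for large $\ell$ the group $\fG_\ell$ maps onto $GL(T_\ell E)$. For $\sigma\in\fG_\ell$ we have
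$$\sigma y_{K,i}=y_{\sigma K,i},\qquad\sigma\alpha_{K,i}=\alpha_{\sigma K,i},\qquad\sigma\beta_{K,i}=\beta_{\sigma K,i}.$$

\begin{prop}\label{values}
The following hold for all large $\ell\equiv1\pmod N$.
\begin{enumerate}
\item[(i)] The function $K\mapsto\reg\alpha_{K,0}$ is not a real linear combination of constants and the functions $K\mapsto\reg\alpha_{K,i}$ with $i\geq1$.
\item[(ii)] The function $K\mapsto[\beta_{K,0}]$ is not constant.
\end{enumerate}
\end{prop}

\begin{proof}
Write $E(\C)=\C/\Lambda$, so that $H_\R=\C$. For $g\in GL(H_\R)$ with positive determinant, put
$$y_i(g)=(\C/g\Lambda,\ gC_i,\ gP)\in Y(\C).$$
The real Hodge structure of $\HH$ at this point is again $\C=H_\R$. Under this identification, let $\Phi_i(g)\in R(V_0)$ be the $V_0$-component of the regulator of $\eta$ at $y_i(g)$. It is continuous where $y_i(g)\notin D_0$. In the Eisenstein case, let $\Psi(g)\in R(V_1)$ be the regulator of $\zeta$ at $y_0(g)$. Under positive scalars the $\Phi_i$ are homogeneous of degree $b$, and $\Psi$ is homogeneous of degree $c$.

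Suppose that $g^{-1}$ is an endomorphism of $\Lambda$ of determinant $\ell$, congruent to $1$ modulo $N$. Put $K=g\Lambda/\Lambda$. Then $y_i(g)=y_{K,i}$, and the identification above is the one given by $\phi_K$. Hence
$$\Phi_i(g)=\reg\alpha_{K,i},\qquad\Psi(g)=\reg\beta_{K,0}.$$
Hecke points are equidistributed in $\Gamma(N)\backslash SL_2(\R)$ as the degree tends to infinity \cite{EO}. So any given nonempty open subset of $SL(H_\R)$ contains one of these elements $\ell^{1/2}g$ for all large $\ell$.

Linear independence of finitely many continuous functions is detected by a determinant of their values, and the nonvanishing of this determinant is an open condition on the points. For (i), it is therefore enough to show that on $SL(H_\R)$ the function $\Phi_0$ is not in the span of the constants and $\Phi_1,\dots,\Phi_t$.

Choose $g_0\in SL(H_\R)$ such that $y_0(g_0)$ is the point $y_0$ of Lemma \ref{isolated}. By that lemma, $\Phi_1,\dots,\Phi_t$ are bounded near $g_0$. The Betti class of the residue of $\eta$ is a nonzero multiple of $S^b(z)$, where $z\in\C^\times$ acts on $H_\R=\C$ by multiplication. Composing $g_0$ with a rotation does not change the point $y_0(g_0)$, and it changes the argument of $z$ at will. We have
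$$S^b(z)=\sum_{j=0}^bz^j\bar z^{\,b-j}e_j,$$
where the $e_j$ are projectors of rank one. Each $e_j$ is a pure tensor, so its image under multiplication of polynomials is nonzero. For a suitable argument of $z$, the $V_0$-component of the residue is therefore nonzero. By (\ref{logpole}), $\Phi_0$ is then unbounded near $g_0$. This proves (i).

For (ii) in the Eisenstein case, it is enough, by Proposition \ref{detect}, to show that $\Psi$ is not constant on $SL(H_\R)$. Pull back the extension defined by $\zeta$ to the upper half plane. Since $F^0(S^c\HH(1))=0$, it has a unique section $e$ in $F^0$ lifting $1$. This section is holomorphic, and the regulator is determined by, and determines, $e-\bar e$. The $(1,0)$ part of $\nabla(e-\bar e)$ is $\nabla e$. By transversality, $\nabla e$ is a holomorphic form with values in the line $F^{-1}(S^c\HH(1))$. In other words it is a modular form of weight $c+2$.

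If $\Psi$ were constant, then $e-\bar e$ would be invariant under $SL_2(\R)$, and so would $\nabla e$. The stabilizer of a point acts on forms of weight $c+2$ by a nontrivial character, so $\nabla e$ would be zero. Then the Betti class of $\zeta$ would be zero, contrary to our choice.

In the modular case, suppose that (ii) fails. By Proposition \ref{detect}, every difference $x=\pi(y_{K,0})-\pi(y_{K',0})$ is a torsion point. An element of $\fG_\ell$ acting as $-1$ on $T_\ell E$ fixes $x$, so $x$ has order prime to $\ell$. Hence all of $\fG_\ell$ fixes $x$. Some element of $\fG_\ell$ exchanges $K$ and $K'$, so $2x=0$. Thus $\pi$ takes at most four values on $\ell+1$ distinct points. This is impossible when $\ell\geq4\deg\pi$.
\end{proof}

Let $L_\ell$ be the $\Q$-vector space with basis the $\ell+1$ subgroups $K$. As a representation of $\fG_\ell$ it is $\Q\oplus\St$, where $\St$ consists of the combinations with coefficient sum zero. The action on the subgroups is doubly transitive, so $\St$ is absolutely irreducible of dimension $\ell$. Every cycle is defined over a number field, so the spaces $\bar H^1(V)$ are unions of finite dimensional Galois modules with finite image. In particular they are semisimple under $\fG_\ell$.

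\begin{cor}\label{extensions}
If $w=2$, or $m=1$, or $n=0<m$, then $\bar H^1(U^\vee)$ is infinite dimensional.
\end{cor}

\begin{proof}
By Propositions \ref{detect} and \ref{values}, the maps $K\mapsto[\alpha_{K,0}]$ and $K\mapsto[\beta_{K,0}]$ are nonzero on $\St$, hence injective on it. So $\bar H^1(V_0)$ and $\bar H^1(V_1)$ have dimension at least $\ell$, for arbitrarily large $\ell$. Taking $b=n/2$ settles the case $w=2$, $n>0$. Taking the Eisenstein case with $c=n$ settles $m=1$.

For $n=0$ and $m\geq2$ we use Borel's theorem (see \cite{Bu}). It says that $H^1(k,\Q(m))=K_{2m-1}(k)\otimes\Q$ is infinite dimensional, and that the regulators at all embeddings $k\to\C$ are jointly injective on it. Proposition \ref{detect} applies to each embedding.
\end{proof}

\subsection{Motives with Three Graded Pieces}

It remains to treat $n\geq1$, with either $w\geq4$, or $w=3$ and $E$ as in Theorem \ref{main}(c). Put $V=U^\vee$. In the first case take $N=6$ and the Eisenstein class with $c=w-4$. In the second, replace $N$ by a multiple of $6$ and take the modular class, with $c=1$. In both cases $n\equiv c\pmod2$, and we put
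$$b=\frac{n+c}{2}\geq1.$$
Then $V_0$ has weight $-2$, $V_1$ has weight $2-w$, and $V$ occurs exactly once in $V_0\otimes V_1$, since $n=2b-c$. Also $V_0\not\cong V_1$, because their weights agree only when $V_1=\Q(1)$.

We first define an integer $a\geq1$ and a morphism $F$ from the coefficients of $\xi\cup\eta\cup\zeta$ to the constant motive $V(1)$, where $\xi$ has coefficients in $\WW_a$. Tate twists are determined by the weights, so we omit them and identify $H^\vee$ with $H$.

Write $(\ ,\ )_s:S^i\otimes S^j\to S^{i+j-2s}$ for the $s$-th transvectant. Up to a nonzero constant,
\begin{equation}\label{transvectant}
(u^i,f)_s=u^{i-s}\,\partial_u^sf,
\end{equation}
where $\partial_u$ is the derivation that sends $v\in H$ to the symplectic pairing $\langle u,v\rangle$.

In the Eisenstein case put
$$s=\lfloor c/2\rfloor,\qquad r=c-s,\qquad a=b+c-2s.$$
Since $n\geq1$, we have $s<b$ and $r\leq b$. It follows that $a>r\geq0$ and $a+b>c$. The morphism $F$ contracts $S^a\HH\otimes S^b\HH\otimes S^c\HH$ by applying $(\ ,\ )_s$ to the last two factors and pairing the result with the first. On the constant factors $S^aH\otimes S^bH$ it is $(\ ,\ )_r$, which lands in $S^nH$.

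In the modular case put $a=b$. The morphism $F$ pairs the two copies of $S^b\HH$, multiplies the two copies of $S^bH$, and takes the first transvectant of the product with the coefficient $H$ of $\zeta$.

Now replace $\HH$ by $H$, put the identity of $S^aH$ in the place of $\xi$, and restrict the coefficients of $\eta$ to $V_0$. This turns $F$ into a map $f_0:V_0\otimes V_1\to V$. In the Eisenstein case it sends $u^{2b}\otimes v^c$ to a nonzero multiple of $(u^b,(u^b,v^c)_s)_r$. By (\ref{transvectant}), in both cases
$$f_0(u^{2b}\otimes v^c)=(\text{nonzero constant})\cdot\langle u,v\rangle^c\,u^n.$$
So $f_0\neq0$, and we use it to define the map $T$ of Lemma \ref{relation}.

Apply Proposition \ref{green} to $(\EE,Q)$ over $Y$, with $a$ and $\ell$. We get a finite set $D_\ell$ and a class $\xi_\ell\in H^1(Y-D_\ell,\WW_a)$. The points of $D_\ell$ that admit an isogeny of degree exactly $\ell$ are the $y_{K,i}$. The constant in the residue at $y_{K,i}$ does not depend on $K$, because $\fG_\ell$ permutes the subgroups $K$ transitively. Call it $\mu_i$.

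At each of the remaining points $y$ of $D_\ell\cup D_0$, choose an isogeny $E\to\EE_y$ of degree less than $\ell$, and use it to identify $\HH_y$ with $H$. Both $y$ and this isogeny are determined by torsion points of $E$ of order prime to $\ell$. So at these points $\zeta(y)\in H^1(k,V_1)$ is fixed by $\fG_\ell$.

\begin{prop}\label{elements}
For all large $\ell\equiv1\pmod N$ there is an element $\sE_\ell\in(\sH_E\otimes V)^G$ with the following properties.
\begin{enumerate}
\item[(i)] Its reduced coproduct is a sum of tensor products of primitive elements of weights $2$ and $w-2$.
\item[(ii)] $T(\sE_\ell)$ lies in $\bar H^1(V_0)\otimes\bar H^1(V_1)$. Under $\fG_\ell\times\fG_\ell$, its isotypic component of type $\St\otimes\St$ is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the class
$$F(\xi_\ell\cup\eta\cup\zeta)\in H^3\big(Y-(D_\ell\cup D_0),\,V(1)\big).$$
Its residues at the cusps vanish. In the Eisenstein case this is Lemma \ref{cusp}. In the modular case the class is obtained by multiplying a class with constant coefficients by $\zeta$, which extends over the cusps and vanishes there. The sum of all the residues is zero, so
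\begin{equation}\label{reciprocity}
\sum_{y\in D_\ell\cup D_0}F_y\big(\Res_y(\xi_\ell\cup\eta)\cup\zeta(y)\big)=0\quad\text{in }H^2(k,V).
\end{equation}

An isogeny multiplies the symplectic pairing by its degree. So under our identifications, $F_y$ is a fixed $G$-map times a fixed power of the degree of the isogeny chosen at $y$. The class $\Res_y(\xi_\ell\cup\eta)$ lies in $H^1(k,W)$ for a representation $W$ of weight $-2$. After decomposing $W$, we can apply Lemma \ref{relation} to (\ref{reciprocity}). This gives $\sE_\ell$ and proves (i).

At $y_{K,i}$ the class $\eta$ is regular, and the residue of $\xi_\ell$ is $\mu_i$ times the identity. Therefore
$$T(\sE_\ell)=\kappa\sum_K\sum_{i=0}^t\mu_i\,[\alpha_{K,i}]\otimes[\beta_{K,i}]+T',$$
where $\kappa\in\Q^\times$. The term $T'$ comes from the remaining points and lies in $\bar H^1(V_0)\otimes\bar H^1(V_1)^{\fG_\ell}$. It has no component of type $\St\otimes\St$.

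Define a map $\Theta:L_\ell\otimes L_\ell\to\bar H^1(V_0)\otimes\bar H^1(V_1)$ by
$$\Theta(K\otimes K')=\sum_{i=0}^t\mu_i\,[\alpha_{K,i}]\otimes[\beta_{K',i}].$$
It is equivariant for $\fG_\ell\times\fG_\ell$. The component in question is $\kappa\,\Theta(\omega)$, where $\omega$ is the projection of $\sum_KK\otimes K$ to $\St\otimes\St$. The tensor $\omega$ is nonzero, since it corresponds to the identity of $\St$. As $\St\otimes\St$ is irreducible under $\fG_\ell\times\fG_\ell$, it suffices to show that $\Theta$ does not vanish identically on it.

By Proposition \ref{values}(i) there is $\nu=\sum\nu_KK\in\St\otimes\R$ such that $\sum_K\nu_K\reg\alpha_{K,i}$ is nonzero for $i=0$ and zero for $i\geq1$. By Proposition \ref{values}(ii) there is $\nu'\in\St$ with $\sum_K\nu'_K[\beta_{K,0}]\neq0$. Proposition \ref{detect} shows that $\reg$ is well defined on $\bar H^1(V_0)$. Extending scalars to $\R$, we find
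$$(\reg\otimes1)\,\Theta(\nu\otimes\nu')=\mu_0\Big(\sum_K\nu_K\reg\alpha_{K,0}\Big)\otimes\Big(\sum_K\nu'_K[\beta_{K,0}]\Big)\neq0.$$
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{shape}]
Part (a) of Theorem \ref{main} was proved in section \ref{sec:dga}. Corollary \ref{extensions} proves the first sentence of Theorem \ref{shape}, together with the corresponding cases of Theorem \ref{main}. In every other case of (b) and (c), Proposition \ref{elements} applies.

Suppose that the images of the $\sE_\ell$ in $\sM_U$ spanned a finite dimensional space. Then all the $T(\sE_\ell)$ would lie in $\bar H^1(V_0)\otimes J$, for one finite dimensional subspace $J\subset\bar H^1(V_1)$ stable under $\Gal(k/k_0)$. For $\ell>\dim J$, the representation $\St$ of $\fG_\ell$ does not occur in $J$. This contradicts Proposition \ref{elements}(ii). So the $\sE_\ell$ span an infinite dimensional subspace of $\sM_U$.

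Finally, regard $\sE_\ell$ as an embedding $U\to\sH_E$, and consider the subcomodule generated by its image. It is spanned by that image, by $1$, and by the left-hand factors of the reduced coproduct. These factors have weight two by Proposition \ref{elements}(i), and they are not all zero by (ii). The subcomodule is therefore an object of $\fM(E)$ with the three graded pieces described in Theorem \ref{shape}.
\end{proof}

\begin{remark}
The class $\zeta$ has weight $2-w$. For $w=3$ the method thus needs a class of weight $-1$ on a modular curve, which is the only use of the hypothesis in (c). For $w=1$, formula (\ref{barexcess}) shows that $\sM_U$ is a quotient of a group of ordinary cycles on $E^n$. Relations among cup products cannot produce elements there, and new cycles would be needed.
\end{remark}

\begin{thebibliography}{BCDT}

\bibitem[Be]{Be} A. Beilinson, \emph{Higher regulators of modular curves}, Contemp. Math. 55, Part I (1986), 1--34.

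\bibitem[BeL]{BeL} A. Beilinson and A. Levin, \emph{The elliptic polylogarithm}, Proc. Sympos. Pure Math. 55, Part 2 (1994), 123--190.

\bibitem[BK]{BK} S. Bloch and I. Kriz, \emph{Mixed Tate motives}, Ann. of Math. 140 (1994), 557--605.

\bibitem[BCDT]{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001), 843--939.

\bibitem[BF]{BF} F. Brown and T. Fonseca, \emph{Single-valued periods of meromorphic modular forms and a motivic interpretation of the Gross--Zagier conjecture}, arXiv:2508.04844.

\bibitem[BST]{BST} J. Buhler, C. Schoen and J. Top, \emph{Cycles, $L$-functions and triple products of elliptic curves}, J. Reine Angew. Math. 492 (1997), 93--133.

\bibitem[Bu]{Bu} J. I. Burgos Gil, \emph{The Regulators of Beilinson and Borel}, CRM Monograph Series 15, 2002.

\bibitem[BG]{BG} J. I. Burgos Gil and S. Goswami, \emph{Higher arithmetic intersection theory}, Adv. Math. 346 (2019); arXiv:1712.10150.

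\bibitem[C]{C} J. Cao, \emph{Motives for an elliptic curve}, arXiv:1708.08092.

\bibitem[CKM]{CKM} I. Ciocan-Fontanine, B. Kim and D. Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated Categories of Mixed Motives}, Springer, 2019.

\bibitem[DM]{DM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. 422 (1991), 201--219.

\bibitem[Du]{Du} T. Du, \emph{Modularity of Heegner cycles and arithmetic inner products on Kuga--Sato varieties}, arXiv:2611.31153.

\bibitem[EO]{EO} A. Eskin and H. Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems 26 (2006), 163--167.

\bibitem[Fl]{Fl} M. Flach, \emph{A finiteness theorem for the symmetric square of an elliptic curve}, Invent. Math. 109 (1992), 307--327.

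\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[G]{G} A. Goncharov, \emph{Hodge correlators}, J. Reine Angew. Math. 748 (2019), 1--138.

\bibitem[I]{I} I. Iwanari, \emph{Tannaka duality and stable infinity-categories}, arXiv:1409.3321.

\bibitem[KT]{KT} K. Kimura and T. Terasoma, \emph{Relative DGA and mixed elliptic motives}, arXiv:1010.3791.

\bibitem[K]{K} K. K\"unnemann, \emph{On the Chow motive of an abelian scheme}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 189--205.

\bibitem[Le]{Le} M. Levine, \emph{Tate motives and the vanishing conjectures for algebraic $K$-theory}, in Algebraic $K$-theory and Algebraic Topology, Kluwer, 1993, 167--188.

\bibitem[Me]{Me} A. Mellit, \emph{Higher Green's functions for modular forms}, thesis, Bonn, 2008.

\bibitem[Mi]{Mi} S. Mildenhall, \emph{Cycles in a product of elliptic curves, and a group analogous to the class group}, Duke Math. J. 67 (1992), 387--406.

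\bibitem[N]{N} M. Nori, \emph{Cycles on the generic abelian threefold}, Proc. Indian Acad. Sci. Math. Sci. 99 (1989), 191--196.

\bibitem[P]{P} O. Patashnick, \emph{A candidate for the abelian category of mixed elliptic motives}, arXiv:1010.4685.

\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Sch]{Sch} A. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990), 419--430.

\bibitem[Se]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem[T]{T} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, Compos. Math. 161 (2025).

\bibitem[W]{W} J. Wildeshaus, \emph{Chow motives without projectivity}, Compos. Math. 145 (2009), 1196--1226.

\end{thebibliography}

\end{document}
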